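\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection\alph{subsection}}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{note}[equation]{Note}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\One}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cna}{\mathrm{cna}}
\newcommand{\Xc}{X_T^{\mathrm c}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Span}{\operatorname{span}}
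\newcommand{\sif}{$\sigma$-field}

\begin{document}

\title{Almost all filtrations,\\ and the limits of their zero-one law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Tsirelson, a property of filtrations holds either for
almost all filtrations or for almost none, in the sense of Baire
category. We strengthen this law. If the time set contains no interval,
then almost all filtrations are isomorphic to each other. If it contains
an interval, then every isomorphism type is negligible; still, every
invariant that is a countable structure, or a sequence of numbers taken
modulo $\ell_p$, is the same for almost all filtrations. For sequences
taken modulo $c_0$ this fails.

In precise terms, let $X_T$ be Tsirelson's Polish $G$-space of
filtrations on a compact time set $T$. It is generically ergodic with
respect to all actions of $S_\infty$ and all $K_\sigma$ equivalence
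relations (Theorem~\ref{law}). It has a comeager orbit if and only if
$T$ contains no interval. Otherwise it is generically turbulent, and it
is generically ergodic modulo a Banach space with a Schauder basis if
and only if that space does not contain $c_0$ (Theorem~\ref{main}).

For $T=[0,1]$ we also describe the typical filtration
(Theorem~\ref{typical}). It is a random time change of a Brownian
filtration. It is classified by a capacity on $[0,1]$, it has no
nontrivial automorphisms, and the only filtrations immersed into it are
obtained by stopping it.
\end{abstract}

\section{Preliminaries on invariants (for probabilists)}
\subsection{Zero-one laws modulo an equivalence relation}

For Polish spaces, Polish groups and Baire category see \cite{Ke} or
\cite[Sect.~1]{Ts}. `Almost all' always means `comeager many'. In this
section $G$ is a Polish group and $X$ is a Polish $G$-space.

If some orbit is dense, then every invariant set with the Baire property
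is meager or comeager (see \cite[8.46]{Ke}); as in \cite{Ts}, such $X$
is called \emph{ergodic}. Ergodicity says that numerical invariants are
almost constant. Many invariants (a group, a measure class, a rate of
growth) are not numbers, and call for a wider notion.

\begin{definition}
Let $F$ be an equivalence relation on a Polish space $Z$.

(a) An \emph{invariant modulo $F$} is a Baire measurable map
$\theta:X\to Z$ such that $(\theta(x),\theta(gx))\in F$ for all $x\in X$,
$g\in G$.

(b) $X$ is \emph{ergodic modulo $F$}\footnote{The usual term is
`generically $F$-ergodic'.} if every invariant modulo $F$ sends some
comeager set into a single $F$-class.

(c) $F$ is \emph{graded} if $F=\bigcup_nF_n$ for some closed, symmetric,
reflexive relations $F_n$ satisfying $F_n\circ F_n\subset F_{n+1}$.
\end{definition}

For a linear subspace $E\subset\R^\N$, `modulo $E$' refers to the
relation $a-b\in E$. A Banach space with a Schauder basis is treated as
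the subspace of its coefficient sequences. Equivalence modulo $\ell_p$ is
graded for $0<p\le\infty$. Every $K_\sigma$ equivalence relation is
graded, since a composition of compact relations is compact.
Isomorphism of countable structures is the orbit equivalence relation of
an action of $S_\infty$, the group of all permutations of $\N$.

\begin{theorem}\label{effros}
(Effros; see \cite[3.2.4]{Gao} and \cite[12.17]{Ke}.)
If $X$ is a single orbit $Gx$, then the map $g\mapsto gx$ is open and has
a Borel right inverse.
\end{theorem}

\begin{theorem}\label{BP}
(Bessaga--Pe\l czy\'nski \cite{BP}.) Let $E$ be a Banach space.

(a) If $b_k\in E$, $\inf_k\|b_k\|>0$, and the sums
$b_{k_1}+\dots+b_{k_r}$, $k_1<\dots<k_r$, form a bounded set, then $E$
contains (an isomorphic copy of) $c_0$.

(b) If $E$ has a Schauder basis and contains $c_0$, then some block
sequence of the basis is equivalent to the unit vector basis of $c_0$.
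\end{theorem}

\subsection{Local orbits}

\begin{definition}
For open sets $U\ni x$ in $X$ and $V\ni1$ in $G$, let $O_N(x,U,V)$ be the
set of endpoints $x_N$ of chains $x=x_0,x_1,\dots,x_N$ in $U$ with
$x_{i+1}\in Vx_i$.

(a) $X$ is \emph{turbulent} if all orbits are dense and meager, and
$\bigcup_NO_N(x,U,V)$ is somewhere dense for all $x,U,V$.

(b) $X$ has \emph{short local orbits} if all orbits are dense, and for
all $x,U,V$ there is $N$ such that $O_N(x,U,V)$ is somewhere dense.
\end{definition}

\begin{theorem}\label{hjorth}
(Hjorth \cite[3.18]{Hj}.) A turbulent $G$-space is ergodic modulo the
orbit equivalence relation of every Polish $S_\infty$-space.
\end{theorem}

See \cite{KR} for extensions. Turbulence alone cannot give Items (b), (c)
below, since the action of $\ell_1$ on $\R^\N$ is turbulent. The contrast
between $c_0$ and $\ell_p$ goes back to \cite{Hj2}; chains of bounded
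length appear also in \cite{Gr}.

\begin{proposition}\label{abstract}
Let $X$ have short local orbits. Then $X$ is ergodic modulo

(a) the orbit equivalence relation of every Polish $S_\infty$-space;

(b) every graded equivalence relation;

(c) every Banach space with a Schauder basis that does not contain $c_0$.
\end{proposition}

\begin{proof}
(a) Each orbit is meager or comeager. If one is comeager, there is
nothing to prove; otherwise $X$ is turbulent, and \ref{hjorth} applies.

For (b) and (c), let $\theta$ be an invariant, and let $C$ be a dense
$G_\delta$-set on which $\theta$ is continuous. Let $C^*$ consist of those
$x\in C$ for which $gx\in C$ for almost all $g$. By the Kuratowski--Ulam
theorem, $C^*$ is comeager. Note that $x\in C^*$ and $gx\in C$ imply
$gx\in C^*$.

(b) The set $D=\{(g,x):x\in C,\ gx\in C\}$ is a dense $G_\delta$ in
$G\times X$. It is covered by the relatively closed sets
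$\{(g,x)\in D:(\theta(x),\theta(gx))\in F_n\}$. So for some $n$ such a set
contains $D\cap(W\times U)$, where $W,U$ are open and nonempty. Take open
sets $W'\ne\emptyset$ and $V\ni1$ with $W'V\subset W$. Then
\begin{equation}\label{step}
(\theta(x),\theta(vx))\in F_{n+1}\qquad\text{whenever } v\in V
\text{ and } x,vx\in U\cap C^*.
\end{equation}
Indeed, choose $g\in W'$ with $gvx\in C$; both $(gv,x)$ and $(g,vx)$
belong to $D\cap(W\times U)$.

Fix $x\in U\cap C^*$, and take $N$ such that $O_N(x,U,V)$ is dense in a
nonempty open set $U'$. Let $y\in U'\cap C$. There are chains
$x,g_1x,\dots,g_Nx$ in $U$, with $g_0=1$ and $g_{i+1}g_i^{-1}\in V$, that
end in any given neighborhood of $y$. These conditions are open in
$(g_1,\dots,g_N)$, so we may require $g_ix\in C$ for all $i$. By
\eqref{step}, $(\theta(x),\theta(g_Nx))\in F_{n+N}$. This relation is
closed, whence $(\theta(x),\theta(y))\in F_{n+N}$. So the inverse image of
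the class of $\theta(x)$ is non-meager. By ergodicity it is comeager.

(c) Denote the space by $E$ and its basis projections by $P_m$. Pass to
the equivalent norm $\sup_m\|P_ma\|$. This formula extends the norm to a
lower semicontinuous function $\|\cdot\|:\R^\N\to[0,\infty]$, for which
$E$ is closed. The relation $\|a-b\|<\infty$ is graded. By (b) and the
Baire theorem there are $R<\infty$ and a nonempty open $U_0$ such that
$\|\theta(x)-\theta(y)\|\le R$ for all $x,y\in U_0\cap C$.

Suppose that for every $\eps>0$ there is a nonempty open $U$ such that
$\theta(U\cap C)$ has diameter at most $\eps$. The orbit of each point of
$C^*$ meets $U\cap C$. Hence, for $x,y\in C^*$, the difference
$\theta(x)-\theta(y)$ is within every $\eps$ of $E$. It belongs to $E$,
and we are done.

Otherwise there is $\eps>0$ such that all these diameters exceed $\eps$.
We construct nonempty open sets $U_k\subset U_{k-1}$, and $h_k\in G$,
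$b_k\in E$, such that $h_kU_k\subset U_{k-1}$, $\|b_k\|\ge\eps/2$ and
\[
\|\theta(h_kx)-\theta(x)-b_k\|\le2^{-k}\eps\qquad\text{for almost all }
x\in U_k.
\]
By semicontinuity there are nonempty open $U',U''\subset U_{k-1}$ with
$\|\theta(x)-\theta(y)\|>\eps$ for all $x\in U'\cap C$, $y\in U''\cap C$.
Choose $h_k$ such that $U'\cap h_k^{-1}U''\ne\emptyset$. Cover $E$ by
countably many balls of radius $2^{-k}\eps$. One of them contains
$\theta(h_kx)-\theta(x)$ for almost all $x$ in a nonempty open set
$U_k\subset U'\cap h_k^{-1}U''$; let $b_k$ be its center.

Given $k_1<\dots<k_r$, take a typical $x\in U_{k_r}$ and apply to it
successively $h_{k_r},\dots,h_{k_1}$. We stay in $U_0\cap C$, and adding
the increments of $\theta$ gives $\|b_{k_1}+\dots+b_{k_r}\|\le R+\eps$.
By \ref{BP}(a), $E$ contains $c_0$, a contradiction.
\end{proof}

\section{Preliminaries on filtrations (for descriptive set theorists)}
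\subsection{Tsirelson's space}

From now on $(\Omega,\F,P)$ is a nonatomic Lebesgue--Rokhlin space and
$G$ is its automorphism group with the weak topology. It acts on the real
space $L_2=L_2(\Omega)$, in which we fix a dense sequence $(e_i)$. All
\sif s contain the null sets. The time set $T\subset\R$ is compact and has
at least two points. Only its order type matters, so $[0,\infty]$ is
represented by $[0,1]$.

Sub-\sif s carry the topology of strong convergence of conditional
expectations. For $\E_1\subset\E_2$, we say that $\E_2|\E_1$ is
\emph{nonatomic} if some uniformly distributed $\E_2$-measurable variable
$\xi$ is independent of $\E_1$. By Rokhlin's theory one can then choose
$\xi$ so that $\E_2=\E_1\vee\sigma(\xi)$; such $\xi$ is called an
\emph{innovation}. (See \cite[Sect.~3]{Ts}.)

The space $X_T$ consists of continuous increasing maps $t\mapsto x(t)$
from $T$ to sub-\sif s such that $x(\min T)$ is trivial and
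$\F|x(\max T)$ is nonatomic. It has the topology of uniform convergence.
The subset $X_T^\cna$ of \emph{conditionally nonatomic} filtrations is
defined by nonatomicity of $x(t)|x(s)$ for all $s<t$. We write
$Q^x_t=\Ex(\,\cdot\,|x(t))$, often omitting $x$. A \emph{grid} is a finite
subset of $T$ containing $\min T$ and $\max T$.

\begin{theorem}\label{facts}
(Tsirelson \cite[Sect.~4]{Ts}.)

(a) $X_T$ is a Polish $G$-space whose orbits are the isomorphism types,
and $X_T^\cna$ is an invariant dense $G_\delta$-set.

(b) For every grid $S$, the space $X_S^\cna$ is a single orbit.

(c) For every $x\in X_T$ and every neighborhood $U$ of $x$ there is a grid
$S$ such that $y|_S=x|_S$ implies $y\in U$.

(d) Every orbit in $X_T^\cna$ is dense. Therefore $X_T$ is ergodic.
\end{theorem}

Item (d) is the zero-one law to be improved. A comeager orbit is found in
\cite{Ts} when $T$ is finite, or an increasing sequence with its limit;
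for other $T$ the matter is left open there. The corresponding questions
about self-adjoint operators are answered in \cite{KS}.

\subsection{Martingales and joinings}\label{joinings}

Let $[0,1]\subset T$. We put $Q((s,t])=Q_t-Q_s$ and extend $Q$ additively
to finite unions of such subintervals of $(0,1]$. Also,
\[
p_x=Q^x_1-Q^x_0,\qquad H_x=p_xL_2.
\]
For $u\in H_x$ we denote the martingale $Q_tu$, $0\le t\le1$, by $u_t$.
Stochastic calculus is used as in \cite{RY}.

A \emph{Markov operator} is a positivity preserving operator $J$ on $L_2$
with $J1=J^*1=1$. Markov operators form a compact metrizable space in the
weak operator topology. Each $J$ determines a probability measure on
$\Omega\times\Omega$ by $\Ex\,u'v''=(u,Jv)$; one prime and two primes mark
the copies of an object on the first and on the second factor.

\begin{definition}
A \emph{joining} of $x$ and $y$ is a Markov operator $J$ such that
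$Q^x_tJ=JQ^y_t$ for all $t\in[0,1]$.
\end{definition}

Given a joining, let $(\cH_t)_{t\in[0,1]}$ be the right-continuous hull of
$x(t)'\vee y(t)''$. Both filtrations are \emph{immersed} into $(\cH_t)$,
that is, their martingales remain martingales. Indeed, if $a$ and $b$ are
bounded and measurable for $x(t)$ and $y(t)$ respectively, and
$w=b\,(v-Q_t^yv)$, then
$\Ex\,a'w''=(a,Q^x_tJw)=(a,JQ^y_tw)=0$; the other factor is symmetric.
Conversely, when copies of $x$ and $y$ are immersed into one filtration,
conditional expectation from $y(1)$ onto $x(1)$ gives a joining.

\section{An arbitrary time set}
\subsection{The construction}

Fix $x\in X_T^\cna$, a grid $S$, and a neighborhood $V$ of $1$ in $G$.
Let $K\subset G$ be the stabilizer of $x|_S$.

\begin{lemma}\label{fiber}
(a) There is a neighborhood $U'$ of $x$ in $X^\cna_T$ such that each
$y\in U'$ has the form $vy'$ with $v\in V$ and $y'|_S=x|_S$.

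(b) Every $y'\in X_T^\cna$ with $y'|_S=x|_S$ belongs to the closure of
$Kx$.
\end{lemma}

\begin{proof}
(a) By \ref{facts}(b) and \ref{effros}, $V\cdot x|_S$ is a neighborhood of
$x|_S$ in $X_S^\cna$. Restriction to $S$ is continuous.

(b) For each grid $S'\supset S$, \ref{facts}(b) gives $g$ with
$(gx)|_{S'}=y'|_{S'}$. Necessarily $g\in K$. Use \ref{facts}(c).
\end{proof}

The next lemma adapts a standard device from the theory of full groups.

\begin{lemma}\label{factor}
$K=(K\cap V)^N$ for some $N$.
\end{lemma}

\begin{proof}
Take $N$ such that $V$ contains all automorphisms that are the identity
outside a set of probability $2/N$. Let $S=\{s_0<\dots<s_m\}$. Using
innovations we identify $\Omega$ with $[0,1]^{m+1}$, so that $x(s_j)$ is
generated by the first $j$ coordinates. Cut $\Omega$ into $N$ sets
$C_1,\dots,C_N\in x(s_1)$ of equal probability.

Let $g\in K$; then $gC_1\in x(s_1)$. Let $h_1$ agree with $g$ on $C_1$,
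send $gC_1\setminus C_1$ onto $C_1\setminus gC_1$ by a measure preserving
change of the first coordinate only, and be the identity elsewhere. Then
$h_1\in K\cap V$, and $h_1^{-1}g$ is the identity on $C_1$. Repeat with
$h_1^{-1}g$ and $C_2$; the new factor $h_2$ does not move the points of
$C_1$. After $N$ steps we get $g=h_1\cdots h_N$.
\end{proof}

\subsection{The product filtration}

A \emph{gap} of $T$ is a pair $\gamma=(a,b)$ of points $a<b$ of $T$ with
no point of $T$ between them. Suppose that $T$ contains no interval. Then
a gap lies between any two of its points. Take independent uniform
variables $\zeta_*$ and $\zeta_\gamma$, one for each gap, that together
generate $\F$. The \emph{product filtration} is
\[
z(t)=\sigma\bigl(\zeta_{(a,b)}:b\le t\bigr).
\]
For each gap the function $\One_{\{t\ge b\}}$ is continuous on $T$.
Therefore $z$ is continuous (see \cite[Sect.~3c]{Ts}), and
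$z\in X_T^\cna$.

\begin{proposition}\label{product}
If $T$ contains no interval, then the orbit of $z$ is comeager.
\end{proposition}

\begin{proof}
Let $V$ be a neighborhood of $1$. There is a finite set $\Gamma$ of gaps
such that $V$ contains every $g$ that fixes $\zeta_*$ and all
$\zeta_\gamma$, $\gamma\in\Gamma$. Let $S$ be a grid containing the
endpoints of these gaps. Let $y'\in X^\cna_T$ satisfy $y'|_S=z|_S$, and
let $S'\supset S$ be a grid. Each $\gamma\in\Gamma$ is a step of $S'$, and
on this step $\zeta_\gamma$ is an innovation for both $z$ and $y'$.
Similarly, $\zeta_*$ is an innovation of $\F$ over
$z(\max T)=y'(\max T)$. On the other steps of $S'$ choose innovations for
$z$ and for $y'$ at will. The automorphism $g$ that sends the first system
of innovations to the second belongs to $V$, and
$(gz)|_{S'}=y'|_{S'}$.

By \ref{facts}(c), $y'$ is in the closure of $Vz$. By \ref{fiber}(a),
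$V^2z$ is dense in a neighborhood of $z$. As $V$ was arbitrary, $Wz$ is
somewhere dense for every nonempty open $W\subset G$. The Baire theorem
in $G$ now shows that $Gz$ cannot be covered by countably many closed
nowhere dense sets.\footnote{This criterion is well known; compare
\cite[Sect.~3]{KRo}.} By ergodicity, $Gz$ is comeager.
\end{proof}

For $T=\{0\}\cup\{1/n:n\ge1\}$ this says that almost all filtrations are
standard in the sense of Vershik; that case is close to his standardness
criterion (see \cite{Ve}, \cite{ES01}). The proposition covers also Cantor
sets, even of positive Lebesgue measure.

\subsection{Ergodicity}

\begin{lemma}\label{short}
$X_T^\cna$ has short local orbits.
\end{lemma}

\begin{proof}
Orbits are dense by \ref{facts}(d). Given $x,U,V$, take $S$ from
\ref{facts}(c). Then $Kx\subset U$, so $Kx\subset O_N(x,U,V)$ by
\ref{factor}. Take $U'\subset U$ from \ref{fiber}(a), and let
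$y=vy'\in U'$. By \ref{fiber}(b), $y$ is a limit of points $vkx$ with
$k\in K$. Those close to $y$ lie in $U$, hence in $O_{N+1}(x,U,V)$. So the
latter set is dense in $U'$.
\end{proof}

Since $X_T^\cna$ is comeager in $X_T$, Proposition~\ref{abstract} gives
the stronger zero-one law.

\begin{theorem}\label{law}
For every $T$, the space $X_T$ is ergodic modulo

(a) the orbit equivalence relation of every Polish $S_\infty$-space, in
particular, isomorphism of countable structures;

(b) every graded equivalence relation, in particular, every $K_\sigma$
equivalence relation, and $\ell_p$ for $0<p\le\infty$;

(c) every Banach space with a Schauder basis that does not contain $c_0$.
\end{theorem}

\section{A time set containing an interval}
\subsection{The construction}

In Sections 4 and 5 we assume, after an affine change of time, that
$[0,1]\subset T$. Note that $x(0)$ need not be trivial. Let $\Xc$ consist
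of those $x\in X_T^\cna$ for which every square integrable martingale has
a version continuous on $[0,1]$. Given $x\in\Xc$ and $f\in L_2$, we write
\[
M_t=Q_tf-Q_0f,\qquad A_t=\langle M\rangle_t\qquad(0\le t\le1).
\]

\begin{lemma}\label{cont}
(a) $\Xc$ is an invariant dense $G_\delta$-set.

(b) The pair $(M,A)$ depends continuously on $(x,f)\in\Xc\times L_2$, in
the sense of uniform convergence in probability.
\end{lemma}

\begin{proof}
For a bounded $f$ and a partition $\pi=(t_i)$ of $[0,1]$, let
$R_\pi(x)=\sum_i\Ex\,|M_{t_i}-M_{t_{i-1}}|^4$. This is a continuous
function of $x\in X_T$.

(a) By Doob's inequality, the fourth moment of the largest jump of $M$ is
at most a constant times $R_\pi$. If $M$ is continuous, then $R_\pi\to0$
as the mesh tends to $0$, since the largest increment tends to $0$
boundedly, while the sums of squared increments are bounded in $L_2$ by
Burkholder's inequality. So continuity of $M$ means $\inf_\pi R_\pi=0$, a
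$G_\delta$ condition. It suffices to impose it for a countable dense set
of bounded $f$. Finally, $\Xc$ contains a Brownian filtration restricted
to $T$, whose orbit is dense by \ref{facts}(d).

(b) The pair $(M,\sqrt A\,)$ is a Lipschitz function of $f$, uniformly in
$x$, for the $L_2$-norm of the supremum. So we may fix a bounded $f$. For
$t_j\le t<t_{j+1}$ put $M^\pi_t=M_{t_j}$ and
$A^\pi_t=\sum_{i\le j}(M_{t_i}-M_{t_{i-1}})^2$. The inequalities of Doob
and Burkholder--Davis--Gundy give
\[
\Ex\sup_{t<1}|M_t-M^\pi_t|^4+\Ex\sup_{t<1}|A_t-A_t^\pi|^2
\le\text{const}\cdot R_\pi.
\]
It remains to note that $M^\pi,A^\pi,R_\pi$ are continuous in $x$, and
$\inf_\pi R_\pi=0$ on $\Xc$.
\end{proof}

The \emph{dyadic intervals of rank $n$} are $(i2^{-n},(i+1)2^{-n}]$,
$0\le i<2^n$. They are called even or odd together with $i$. Let $D_n$ be
the set of their endpoints.

\begin{definition}
A \emph{scheme} of rank $n$ and length $L$ in a filtration $y$ consists of
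finite \sif s $\A_0\subset\dots\subset\A_L$ with $\A_0\subset y(0)$, and
dyadic intervals $I_1<\dots<I_L$ of rank $n$, such that for each $l\ge1$

(a) $\A_l$ is obtained by cutting one atom $C_l$ of $\A_{l-1}$ into two
halves of equal probability;

(b) $Q^y(I_l)\psi_l=\psi_l$, where $\psi_l$ equals $\pm1$ on these halves
and $0$ elsewhere.
\end{definition}

Thus each cut is made in a time interval of its own. All our density
arguments come from the following lemma.

\begin{lemma}\label{scheme}
Let $U\subset X_T$ be open and nonempty, $f_1,\dots,f_m\in L_2$ and
$\eps>0$. There is $L$ with the following property. For every $n$ large
enough and either parity, some $y\in U\cap\Xc$ has a scheme of rank $n$
and length $L$, with all intervals of that parity, such that
\[
\dist\bigl(p_yf_i,\Span(\psi_1,\dots,\psi_L)\bigr)<\eps\qquad(i\le m).
\]
\end{lemma}

\begin{proof}
Take $x\in U\cap X_T^\cna$ and a grid $S\supset\{0,1\}$ as in
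\ref{facts}(c). Let $0=t_0<\dots<t_r=1$ be the points of $S\cap[0,1]$. Let
$\xi_j$ be an innovation of $x(t_j)$ over $x(t_{j-1})$, and let $\xi_0$ be
a uniform variable generating $x(0)$ (omitted if $0=\min T$).

For a given $k$, let $\A_0$ be generated by the first $k$ binary digits of
$\xi_0$. Go through the first $k$ digits of $\xi_1$, then those of
$\xi_2$, and so on. For each digit, cut by its value, one after another,
all atoms of the \sif\ generated by $\A_0$ and the preceding digits. We
get $\A_0\subset\dots\subset\A_L$, and the $\psi_l$ span
$L_2(\A_L)\ominus L_2(\A_0)$. As $k\to\infty$, the projection onto this
space tends strongly to $p_x$. Fix $k$ so large that the space is within
$\eps$ of every $p_xf_i$.

For large $n$, choose $I_1<\dots<I_L$ of rank $n$ and the given parity so
that $I_l\subset(t_{j-1},t_j]$ when the $l$-th cut uses a digit of
$\xi_j$. Put $S'=S\cup D_n$. Rearrange the unused digits of $\xi_j$ into
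independent uniform variables $\eta_s$, one for each
$s\in S'\cap(t_{j-1},t_j]$. For $t\in S'\cap(t_{j-1},t_j]$ define
\[
\C_t=x(t_{j-1})\vee\A_{l(t)}\vee
\sigma\bigl(\eta_s:s\in S'\cap(t_{j-1},t]\bigr),
\]
where $l(t)$ is the number of intervals $I_l$ contained in $[0,t]$. For
the other $t\in S'$ put $\C_t=x(t)$. Then $\C_t=x(t)$ for all $t\in S$,
and $(\C_t)\in X_{S'}^\cna$ because of the variables $\eta_s$.

Let $I_l=(s,t]\subset(t_{j-1},t_j]$. Clearly $\psi_l$ is
$\C_t$-measurable. The digit used in the $l$-th cut is independent of the
\sif\ generated by $C_l$, $x(t_{j-1})$ and the variables $\eta$. On $C_l$,
an atom of $\A_{l-1}$, that \sif\ contains $\C_s$. Hence
$\Ex(\psi_l|\C_s)=0$.

By \ref{facts}(b), some $y$ in the orbit of a Brownian filtration
satisfies $y|_{S'}=(\C_t)$. It belongs to $U\cap\Xc$, and $p_y=p_x$.
\end{proof}

\subsection{Simple filtrations and their clocks}

\begin{definition}
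A vector $f\in L_2$ is \emph{cyclic} for $x\in\Xc$ if the variables $M_t$,
$0\le t\le1$, span a dense subspace of $H_x$. The filtration $x$ is
\emph{simple} if its cyclic vectors are dense in $L_2$.
\end{definition}

By the It\^o isometry, $f$ is cyclic exactly when each $u\in H_x$ has the
form
\begin{equation}\label{wiener}
u=\int_0^1h(t)\,dM_t\qquad\text{with a \emph{nonrandom} Borel function } h.
\end{equation}
For a Brownian filtration such integrals of the Brownian motion give only
the first chaos.

\begin{proposition}\label{simple}
Almost all pairs $(x,f)\in\Xc\times L_2$ are such that $f$ is cyclic for
$x$. Simple filtrations form an invariant dense $G_\delta$-set.
\end{proposition}

\begin{proof}
Let $O_m$ be the set of pairs $(x,f)$ such that
$\dist(p_xe_i,\Span_tM_t)<1/m$ for all $i\le m$. It is open. To see that
it is dense, apply \ref{scheme} to $f,e_1,\dots,e_m$ and replace $f$ by a
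nearby vector
\begin{equation}\label{fstar}
f^*=f-p_yf+\sum_lc_l\psi_l,\qquad\text{all } c_l\ne0.
\end{equation}
The martingale of $f^*$ in $y$ has the increment $c_l\psi_l$ on $I_l$, so
$(y,f^*)\in O_m$. Now, $\bigcap_mO_m$ is the set of cyclic pairs. By the
Baire theorem in $L_2$, $x$ is simple if and only if its section of each
$O_m$ meets each ball of a countable base. These are countably many open
dense conditions on $x$.
\end{proof}

Let $x$ be simple and $f$ cyclic. We call the random measure $\nu=dA$ on
$[0,1]$ the \emph{clock}. By \eqref{wiener}, the clocks of two cyclic
vectors are almost surely equivalent. The next lemma shows that the clock
remembers the whole past.

\begin{lemma}\label{clock}
(a) Almost surely, $A$ is strictly increasing.

(b) For every $s\in[0,1)$ and $C\in x(s)$ there is a nonrandom Borel set
$B\subset(s,1]$ such that, almost surely, $\One_B(t)=\One_C$ for
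$\nu$-almost every $t\in(s,1]$.
\end{lemma}

\begin{proof}
(a) Let $s<t$ and $C=\{A_s=A_t\}$. Take an innovation $\xi$ of $x(t)$ over
$x(s)$, and put $w=\One_C\,\xi$. By \eqref{wiener}, $w-Q_sw$ is an
integral of $dM$ over $(s,t]$, so it vanishes on $C$. Thus $\xi=Q_sw$ on
$C$. Since $\xi$ is uniform and independent of $x(s)$, this forces
$P(C)=0$.

(b) Write $\One_C(M_1-M_s)=\int h\,dM$ by \eqref{wiener}. The It\^o
isometry gives $\Ex\int_s^1(h(t)-\One_C)^2\,dA_t=0$. Take
$B=\{t>s:h(t)=1\}$.
\end{proof}

\subsection{Joinings}

Two copies of a simple filtration, run in real time, can only coincide for
a while and then part forever. This is an analogue of Rudolph's minimal
self-joinings \cite{Ru}.

\begin{proposition}\label{msj}
Let $x$ be simple, $f$ cyclic, and $J$ a joining of $x$ with itself. Put
$\tau=\inf\{t:M'_t\ne M''_t\}\wedge1$. Then for all $u,v\in H_x$, almost
surely,

(a) $u'_t=u''_t$ for $t\le\tau$;

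(b) the bracket $\langle u',v''\rangle_t$ is constant for $t\ge\tau$.
\end{proposition}

\begin{proof}
Note that $\tau$ is a stopping time of $(\cH_t)$. By \eqref{wiener} it
suffices to treat the martingale $M$ itself, for which (a) is clear.

For rational $s\in(0,1)$ and rational $q$, take the set $B$ given by
\ref{clock}(b) for the event $\{M_s>q\}$. Where exactly one of
$M'_s,M''_s$ exceeds $q$, one of the clocks $\nu',\nu''$ is carried on
$(s,1]$ by $B$, and the other by its complement. There the
Kunita--Watanabe inequality shows that $\langle M',M''\rangle$ is constant
on $[s,1]$. So, almost surely, this holds for every rational $s$ with
$M'_s\ne M''_s$. If $\tau<1$, such $s$ accumulate at $\tau$, and (b)
follows.
\end{proof}

\subsection{The typical filtration in continuous time}

Here $T=[0,1]$. The \emph{capacity} of a simple filtration $x$ is the
function
\[
c_x(B)=P\bigl(\nu(B)>0\bigr)
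\]
of a Borel set $B\subset[0,1]$. It does not depend on the cyclic vector.

For $(x,f)\in\Xc\times L_2$ we also need the Dambis--Dubins--Schwarz
construction (see \cite[Sect.~V.1]{RY}). Fix a Brownian motion $W$ on an
auxiliary factor, independent of $\Omega$, and put
\[
\rho_r=\inf\{t:A_t>r\}\wedge1,\qquad
\beta_r=M_{\rho_r}+W_r-W_{r\wedge A_1}.
\]
Then $\beta$ is a Brownian motion in the filtration
$\mathcal G_r=x(\rho_r)\vee\sigma(W_s:s\le r)$, and $\beta_{A_t}=M_t$.
Let $(\B_r)$ be the natural filtration of $\beta$.

\begin{lemma}\label{pure}
For almost all pairs $(x,f)$ we have $x(1)\subset\B_\infty$.
\end{lemma}

\begin{proof}
It suffices to show that for each $m$ the condition
\[
\dist\bigl(p_xe_i,L_2(\B_\infty)\bigr)<1/m\qquad(i\le m)
\]
is open and dense.

\emph{Openness.} Let $(x_n,f_n)\to(x,f)$. Fix $r$, and put $t=\rho_r$, so
that $A_t=r\wedge A_1$. By \ref{cont}(b), both $A^n_t$ and
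$r\wedge A^n_1$ tend to $r\wedge A_1$, and
$\beta^n_{A^n_t}=M^n_t\to\beta_{r\wedge A_1}$, in probability. All the
$\beta^n$ are Brownian motions, so they are equicontinuous in probability.
Hence $\beta^n_{r\wedge A_1^n}\to\beta_{r\wedge A_1}$, and therefore
$\beta^n_r\to\beta_r$. Bounded continuous functions of finitely many
$\beta_r$ are dense in $L_2(\B_\infty)$. So the distances above are upper
semicontinuous.

\emph{Density.} Take $y$ and $f^*$ as in \eqref{fstar}. We check that
every $\psi_l$ is a function of $\beta$. The martingale $M$ is constant
outside the intervals $I_l$. On $I_l$ it is constant if $C_l$ does not
occur. If $C_l$ occurs, its increment stays in $[-|c_l|,|c_l|]$ and ends
at $c_l\psi_l$; being a martingale, it stops on reaching $\pm c_l$.

Let $r_l$ be the value of $A$ at the right end of $I_l$, and $r_0=0$.
Recall that $M$ and $A$ have the same intervals of constancy. Thus
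$r_l=r_{l-1}$ off $C_l$, while on $C_l$ the time $r_l$ is the first
$r>r_{l-1}$ with $|\beta_r-\beta_{r_{l-1}}|=|c_l|$. Also,
$c_l\psi_l=\beta_{r_l}-\beta_{r_{l-1}}$, and $C_l$ is determined by
$\psi_1,\dots,\psi_{l-1}$. Induction on $l$ completes the proof.
\end{proof}

\begin{theorem}\label{typical}
Let $T=[0,1]$.

(a) Almost every filtration $x$ is simple and has the form
$x(t)=\B_{A_t}$, where $(\B_r)$ is the natural filtration of a Brownian
motion $\beta$, and $(A_t)$ is a continuous, strictly increasing family of
its stopping times. Moreover, every $u\in L_2(x(1))$ equals
$\Ex u+\int_0^1h(t)\,d\beta_{A_t}$ with a nonrandom $h$.

(b) Simple filtrations $x,y$ are isomorphic if and only if $c_x=c_y$. The
isomorphism between $x(1)$ and $y(1)$ is then unique.

(c) Every filtration immersed into a simple $x$ has the form
$t\mapsto x(t\wedge\sigma)$ for a stopping time $\sigma$ of $x$.

(d) For each $y\in X_T$, almost every $x$ is disjoint from $y$: in every
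joining of $x$ and $y$, the \sif s $x(1)'$ and $y(1)''$ are independent.
\end{theorem}

\begin{proof}
(a) By \ref{simple}, \ref{pure} and the Kuratowski--Ulam theorem, almost
every $x$ is simple and has a cyclic $f$ with $x(1)\subset\B_\infty$. The
filtration $(\B_r)$ is immersed into $(\mathcal G_r)$, so
$\B_r=\mathcal G_r\cap\B_\infty\supset x(\rho_r)$. As
$\{A_t\le r\}=\{t\le\rho_r\}$, each $A_t$ is a stopping time of $(\B_r)$,
and $x(t)\subset\B_{A_t}$. Conversely, by the strong Markov property
$\B_{A_t}$ is generated by $A_t$ and the stopped path
$\beta_{r\wedge A_t}=M_{\rho_r\wedge t}$; these are $x(t)$-measurable. The
rest is \ref{clock}(a) and \eqref{wiener}.

(b) Consider the events $Z_x(B)=\{\nu(B)>0\}$. If $B\subset[0,t]$ then
$Z_x(B)\in x(t)$. If $s<t$ and $C\in x(s)$, then by \ref{clock} we have
$C=Z_x(B\cap(s,t])$ for a suitable $B$. By continuity of $x$, the \sif\
$x(t)$ is therefore generated by the events $Z_x(B)$, $B\subset[0,t]$. Any
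isomorphism must send $Z_x(B)$ to $Z_y(B)$; so it is unique, and
$c_x=c_y$. Conversely, since $Z_x(B_1\cup B_2)=Z_x(B_1)\cup Z_x(B_2)$, the
capacity determines all joint distributions of these events by
inclusion-exclusion. So if $c_x=c_y$, the correspondence
$Z_x(B)\mapsto Z_y(B)$ extends to an isomorphism.

(c) Let $(\E_t)$ be immersed into $x$. The operator
$J=\Ex(\,\cdot\,|\E_1)$ is a joining of $x$ with itself, because
$Q_tJ=\Ex(\,\cdot\,|\E_t)$ is self-adjoint. Take $\tau$ from \ref{msj}.
Put $\mu(B)=\Ex\,\nu(B)$, and define the density $j$ by
$\int_Bj\,d\mu=\Ex\,\nu'(B\cap[0,\tau])$. For $u=\int h\,dM$ and
$v=\int k\,dM$, Proposition~\ref{msj} gives
\[
(u,Jv)=\Ex\int_0^\tau hk\,dA'=\int hkj\,d\mu.
\]
So $J$ acts on $H_x\cong L_2(\mu)$ as multiplication by $j$. It is a
projection, whence $j^2=j$, and
\[
\Ex\int_0^1\bigl(\One_{\{t\le\tau\}}-j(t)\bigr)^2dA'_t
=\int(j-j^2)\,d\mu=0.
\]
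By \ref{clock}(a) it follows that $\tau=\sigma'$, where $\sigma$ is the
$x(1)$-measurable variable defined by $A_\sigma=\int j\,dA$. As
$\cH_t\cap x(1)'=x(t)'$ by immersion, $\sigma$ is a stopping time of $x$.
Finally, $Ju=\int_0^\sigma h\,dM=\Ex(u|x(\sigma))$. Thus $\E_1=x(\sigma)$
and $\E_t=x(t\wedge\sigma)$.

(d) Let $\lambda$ be the nonatomic finite measure with
\[
\lambda((s,t])=\sum_i2^{-i}(1+\|e_i\|^2)^{-1}\|Q^y((s,t])e_i\|^2.
\]
Consider those $x$ for which some finite union $B$ of intervals satisfies
$\lambda(B)<1/m$ and $\|(p_x-Q^x(B))e_i\|<1/m$ for $i\le m$. This set is
open. It is dense by \ref{scheme}: take $B=I_1\cup\dots\cup I_L$ and let
$n$ be large. So for almost every $x$ there are $B_m$ such that
$Q^x(B_m)\to p_x$ and $Q^y(B_m)\to0$ strongly. For any joining,
$p_xJ=\lim Q^x(B_m)J=\lim JQ^y(B_m)=0$, which gives the
independence.\footnote{The generic singularity of spectral measures used
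here is familiar in operator theory; see \cite{Si}, \cite{KS}.}
\end{proof}

\begin{note}
Two analytic sets are singled out in \cite[Sect.~4a]{Ts}: filtrations
immersed into a Brownian one, and filtrations containing an immersed
Brownian one. By (d), both are meager.

Also, a simple filtration is not cosy (see \cite{Ts97}, \cite{ES01}).
Indeed, if the two copies in \ref{msj} are independent on an initial time
interval, or if their infinitesimal correlation is bounded away from $1$,
then $\tau=0$, and the copies are independent altogether. \'Emery and
Schachermayer \cite{ES99} constructed a time change of a Brownian
filtration that is not Brownian. By (a) and (d), almost every filtration
is such a time change, although its clock is singular while theirs is
absolutely continuous.
\end{note}

\section{An invariant modulo $c_0$}
\subsection{The construction}

We return to an arbitrary $T\supset[0,1]$. The invariant will measure how
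long two copies of a filtration can be kept together, if they may share
information during even dyadic intervals only.

Let $B_n$ be the union of the even dyadic intervals of rank $n$. Let
$\J_n(x)$ be the set of Markov operators $J$ that commute with $Q^x_t$ for
$t\in D_n$ and satisfy $JQ^x((0,1]\setminus B_n)=0$. It contains the
expectation operator, and the set $\{(x,J):J\in\J_n(x)\}$ is closed.

A \emph{$k$-probe} for $x$ is a tuple $u=(u^1,\dots,u^{2^k})$ of
$\pm1$-valued random variables such that $Q^x(I)u^i=u^i$, where $I$ is the
$i$-th dyadic interval of rank $k$. Put
\[
\Phi_u(J)=2^{-k}\sum_i(u^i,Ju^i),\qquad
\varphi_n(x,u)=\max_{J\in\J_n(x)}\Phi_u(J)\in[0,1].
\]
By compactness, $\varphi_n$ is upper semicontinuous. Clearly
$\varphi_n(gx,gu)=\varphi_n(x,u)$.

\begin{lemma}\label{probe}
Let $x$ be simple, $u$ a $k$-probe and $v$ an $l$-probe for $x$. Then
\[
\limsup_{n\to\infty}|\varphi_n(x,u)-\varphi_n(x,v)|\le2^{1-k}+2^{1-l}.
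\]
\end{lemma}

\begin{proof}
Let $J$ be a joining of $x$ with itself, and take $\tau$ from \ref{msj}.
Let $w=u^i$ correspond to the interval $(s,t]$. On $\{\tau\ge t\}$ we have
$w'w''=1$ by \ref{msj}(a). Since $w_s=0$ and $\{\tau\le s\}\in\cH_s$, the
integral of $w'w''$ over $\{\tau\le s\}$ vanishes by \ref{msj}(b). Hence
\[
\bigl|(w,Jw)-P(\tau\ge t)\bigr|\le P(s<\tau<t).
\]
Averaging over $i$ gives $|\Phi_u(J)-\Ex\tau|\le2^{1-k}$. The same holds
for $v$ and $l$, so $|\Phi_u(J)-\Phi_v(J)|\le2^{1-k}+2^{1-l}$.

Now let $J_n\in\J_n(x)$ maximize $|\Phi_u-\Phi_v|$. Each limit point of
the sequence $(J_n)$ commutes with $Q_t$ for all dyadic $t$, hence for all
$t\in[0,1]$; it is a joining. The claim follows, since $\Phi_u$ and
$\Phi_v$ are continuous.
\end{proof}

\begin{lemma}\label{theta}
There are Borel functions $x\mapsto u_k(x)$, where $u_k(x)$ is a
$k$-probe for $x\in X_T^\cna$, and a Borel invariant
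$\theta=(\theta_n):X_T\to\R^\N$ modulo $c_0$, such that for all simple $x$
and all $k$
\begin{equation}\label{approx}
\limsup_{n\to\infty}|\theta_n(x)-\varphi_n(x,u_k(x))|\le2^{3-k}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $z\in X_T^\cna$, a $k$-probe $u$ for $z$ (digits of innovations will
do), and a grid $S\supset D_k$. By \ref{facts}(b) and \ref{effros} there is
a Borel map $x\mapsto g(x)$ with $(g(x)z)|_S=x|_S$. Put $u_k(x)=g(x)u$ and
$\theta^k_n(x)=\varphi_n(x,u_k(x))$.

Let $\chi_k$ be the truncation of a real number to
$[-2^{2-k},2^{2-k}]$. For simple $x$ define
\[
\theta_n(x)=\theta^1_n(x)+\sum_{k\ge1}
\chi_k\bigl(\theta_n^{k+1}(x)-\theta_n^k(x)\bigr),
\]
and put $\theta=0$ elsewhere. By \ref{probe}, for each fixed $k$ the
truncation $\chi_k$ is inactive for large $n$, since
$2^{1-k}+2^{-k}<2^{2-k}$. This gives \eqref{approx}. For $g\in G$, both
$u_k(x)$ and $g^{-1}u_k(gx)$ are $k$-probes for $x$. So
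\[
\limsup_{n\to\infty}|\theta_n(gx)-\theta_n(x)|\le2\cdot2^{3-k}+2^{2-k}
\]
for every $k$; that is, $\theta(gx)-\theta(x)\in c_0$.
\end{proof}

\subsection{Where ergodicity ends}

\begin{proposition}\label{nontrivial}
For every $a\in\R^\N$, the set $\{x:\theta(x)-a\in c_0\}$ is meager.
\end{proposition}

\begin{proof}
Choose an infinite $\Lambda\subset\N$ along which $a_n$ converges in
$[-\infty,\infty]$. It suffices to show that for almost all $x$, both $0$
and $1$ are limit points of $(\theta_n(x))_{n\in\Lambda}$.

\smallskip
\textsc{a. claim.} For almost all $x$ there are $n_m\in\Lambda$,
$n_m\to\infty$, and $J_m\in\J_{n_m}(x)$ such that $J_mw\to w$ for all
$w\in H_x$.

\textit{Proof of Claim.} Consider the set of $x\in X^\cna_T$ for which
some $n\in\Lambda$, $n\ge m$, and some $J\in\J_n(x)$ satisfy
$\|(J-1)p_xe_i\|<1/m$ for $i\le m$. It is open: by \ref{fiber}(a), a nearby
$y$ agrees on $D_n$ with $vx$ for some $v$ close to $1$, and $vJv^{-1}$
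serves for $y$.

For density, take from \ref{scheme} a filtration $y$ with a scheme of even
intervals, and let $J=\Ex(\,\cdot\,|\A_L)$. The range of $J$ is spanned by
$L_2(\A_0)$ and the $\psi_l$. Each $Q^y_t$, $t\in D_n$, fixes $L_2(\A_0)$
and either fixes or annihilates each $\psi_l$. So it commutes with $J$.
The projections of odd intervals annihilate the range of $J$. Thus
$J\in\J_n(y)$, and $J$ nearly fixes $p_ye_i$ for $i\le m$.
\hfill$\Box_{\text{claim}}$

\smallskip
\textsc{b. claim.} For almost all $x$ there are $n_m\in\Lambda$,
$n_m\to\infty$, such that $Q^x(B_{n_m})\to0$ strongly.

\textit{Proof of Claim.} Consider the set of $x$ for which some
$n\in\Lambda$, $n\ge m$, satisfies $\|Q^x(B_n)e_i\|<1/m$ for $i\le m$. It
is open, and it is dense by \ref{scheme} with odd intervals.
\hfill$\Box_{\text{claim}}$

\smallskip
Let $x$ be simple, and let $u$ be any probe. Along the sequence of
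Claim~A we have $\varphi_n(x,u)\to1$. Along that of Claim~B we have
$\varphi_n(x,u)\to0$, because $Jw=JQ(B_n)w$ for $J\in\J_n(x)$ and
$w\in H_x$. By \eqref{approx}, $\theta_n(x)$ has the same limits.
\end{proof}

In the final theorem $T$ is again an arbitrary time set.

\begin{theorem}\label{main}
The following conditions are equivalent.

(a) $T$ contains no interval.

(b) The product filtration is conditionally nonatomic, and its orbit is
comeager in $X_T$.

(c) $X_T$ has a comeager orbit.

(d) $X_T$ is ergodic modulo every equivalence relation.

(e) $X_T$ is ergodic modulo $c_0$.

If these conditions fail, then every orbit is meager and $X_T^\cna$ is
turbulent. In this case $X_T$ is ergodic modulo a Banach space $E$ with a
Schauder basis if and only if $E$ does not contain $c_0$.
\end{theorem}

\begin{proof}
Proposition~\ref{product} shows that (a) implies (b). The implications
from (b) to (c), from (c) to (d) and from (d) to (e) are immediate. If $T$
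contains an interval, then (e) fails by \ref{theta} and \ref{nontrivial}.

In that case no orbit is comeager, so all orbits are meager by ergodicity,
and $X_T^\cna$ is turbulent by \ref{short}. If $E$ does not contain $c_0$,
apply \ref{law}(c). If it does, take a block sequence $(w_n)$ from
\ref{BP}(b). The formal sum $\sum a_nw_n\in\R^\N$ depends continuously and
linearly on $a\in\R^\N$, and it belongs to $E$ exactly when $a\in c_0$. So
$x\mapsto\sum\theta_n(x)w_n$ is an invariant modulo $E$, and by
\ref{nontrivial} the inverse image of each class is meager.
\end{proof}

\end{document}
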